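\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\dw}{dagw}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ol}[1]{\overline{#1}}

\title{DAG-Width, Multiple Robbers and Imperfect Information:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Puchala and Rabinovich proved that if $k$ cops monotonically capture one robber on a directed graph, then $kr$ cops monotonically capture $r$ robbers, even if the robbers may jump to one another. They deduced that parity games with bounded imperfect information are solvable in polynomial time on graphs of bounded DAG-width.

We give a short proof of the bound $kr$. The cops maintain a single invariant, which depends only on the robbers' territory and is preserved whatever the robbers do. An extremal choice and the pigeonhole principle show that the cops can always make progress. We also include the derivation of the result on parity games.
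\end{abstract}

\section{Introduction}

Parity games model the interaction of a controller, Player~0, with its environment, Player~1. When the controller observes the system only in part, one solves the game by passing to a game with perfect information whose positions record what the controller knows~\cite{Reif,CDHR}. If at most $r$ positions look alike, for a fixed~$r$, this powerset game has polynomial size. One may then ask whether it also inherits the structural simplicity of the original game graph.

For DAG-width~\cite{BDHKO}, this is a question about graph searching. The DAG-width $\dw(G)$ is the number of cops needed to capture a robber on $G$ monotonically, that is, without ever giving back ground. One robber on the powerset graph behaves like $r$ robbers on~$G$ who may jump to one another. Puchala and Rabinovich introduced the corresponding cop number $\dw_r(G)$, adapting a game that Richerby and Thilikos~\cite{RT} had studied on undirected graphs. Their main technical result is the following~\cite{PR11,PR17}; see also~\cite{PR16}.

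\begin{theorem}\label{thm:main}
Let $G$ be a finite directed graph and $k,r>0$. If $\dw(G)\le k$, then $\dw_r(G)\le k\cdot r$.
\end{theorem}

\begin{corollary}\label{cor:parity}
For fixed $k$ and $r$, parity games with imperfect information at most~$r$ can be solved in polynomial time on graphs of DAG-width at most~$k$.
\end{corollary}

The corollary has a second proof in~\cite{PR17}, based on the simulated games of Fearnley and Schewe. Moreover, recent preprints give polynomial-time algorithms for all parity games with perfect information; see Comin~\cite{Comin} and the work of OpenAI and of Hajiaghayi and Mittal cited there. With these algorithms the corollary needs no bound on the width. Neither approach yields Theorem~\ref{thm:main}, and we use neither.

The only proof of Theorem~\ref{thm:main} that we know is the original one. As presented in~\cite{PR17}, it first normalizes the strategies of both players. It then builds a cop strategy whose memory holds several histories of the one-robber game, an assignment of robbers to these histories, and sets of vertices on which placements were omitted. Seven invariants are carried through the moves of both players in more than a dozen lemmas.

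\paragraph{Organization and results.}
Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:powerset} we derive Corollary~\ref{cor:parity} from Theorem~\ref{thm:main}, using the translation of strategies from~\cite{PR17}. Our contribution is the proof of Theorem~\ref{thm:main} in Section~\ref{sec:main}. It depends only on Section~\ref{sec:searching} and uses no result from the literature.

Three ideas in that proof come from Puchala and Rabinovich: the teams of cops sit at different stages of one play against a single robber, some of their placements are omitted, and a team without a robber of its own catches up with the next team. What is new is the rule that says which vertices a team occupies. It is stable under shrinking the robbers' territory, so there is nothing to update when the robbers move. The normal forms, the assignment of robbers and the stored sets of omitted vertices all disappear. What remains is one lemma about a fixed set of vertices.

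\section{Preliminaries}\label{sec:prelim}

Graphs are finite and directed. For a graph $G=(V,E)$ and $X\subseteq V$, we write $G[X]$ for the induced subgraph, $G-X$ for $G[V\setminus X]$, and $\Reach_G(X)$ for the set of vertices reachable from~$X$, including $X$ itself. The \emph{boundary} $\partial X$ is the set of vertices outside $X$ that have an in-neighbour in~$X$. A \emph{source component} of a graph is a strongly connected component that no edge enters from outside. Every vertex is reachable from some source component.

\subsection{Games and the powerset construction}

We use the model of~\cite{PR17}. A \emph{parity game with imperfect information} has a finite set $V$ of positions, each coloured by a natural number and owned by Player~0 or Player~1, an initial position~$v_0$, and a finite set $\Sigma$ of actions. Each action available at a position leads to one successor; these moves form the game graph~$G$. The owner of the current position chooses the action, and loses if there is none. Player~0 wins an infinite play if the least colour occurring infinitely often is even.

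In addition there are equivalence relations on $V$ and on~$\Sigma$. Equivalent positions have the same owner and colour, equivalent positions of Player~0 offer the same actions, and distinct actions available at one position are inequivalent. A strategy of Player~0 must choose the same action after any two histories that are equivalent entry by entry. To \emph{solve} the game is to decide whether she has a winning strategy from~$v_0$. The imperfect information is \emph{at most~$r$} if every class of positions has at most $r$ elements.

The \emph{powerset game} has perfect information. Its graph $H$ has two kinds of vertices:
\begin{itemize}
\item \emph{knowledge sets} $S$, which are the nonempty subsets of classes of positions;
\item \emph{pairs} $(S,\alpha)$, where $\alpha$ is the class of an action available somewhere in~$S$.
\end{itemize}
There is an edge $S\to(S,\alpha)$ for every pair. There is an edge $(S,\alpha)\to S'$ whenever $S'$ is the intersection of a class of positions with the set of successors of $S$ under actions in~$\alpha$, and is nonempty. A set $S$ has the owner and colour of its elements. A pair $(S,\alpha)$ belongs to Player~1 and has the colour of~$S$.

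Player~0 wins the original game from $v_0$ if and only if she wins the powerset game from~$\{v_0\}$. This is the standard construction of~\cite{Reif,CDHR}: paths from $\{v_0\}$ to knowledge sets correspond to classes of histories, which identifies her strategies in the two games, and by K\"onig's lemma every infinite path from $\{v_0\}$ comes from a play with the same colours.

\subsection{Graph searching games}\label{sec:searching}

The game of $m$ cops and $r$ robbers on $G=(V,E)$ has positions $(U,R)$, where $U$ and $R$ are disjoint sets of vertices with $|U|\le m$ and $|R|\le r$. The robbers choose the first position $(\emptyset,R)$. In a position $(U,R)$ the cops announce a set $U'$ of at most $m$ vertices. The robbers reply with a set
\[
R'\subseteq \Reach_{G-(U\cap U')}(R)\setminus U',\qquad |R'|\le r,
\]
and the play continues from $(U',R')$. Several vertices of $R'$ may be reached from the same vertex of~$R$; this is what jumping means. The cops' move is \emph{monotone} if no vertex of $U\setminus U'$ lies in $\Reach_{G-(U\cap U')}(R)$. The cops win if all their moves are monotone and a position with $R=\emptyset$ is reached. The least $m$ for which they have a winning strategy is $\dw_r(G)$, and the \emph{DAG-width} of $G$ is $\dw(G)=\dw_1(G)$.

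The \emph{territory} of a position $(U,R)$ is $\Reach_{G-U}(R)$.

\begin{lemma}\label{lem:territory}
Let $T$ be the territory of $(U,R)$. Then $\partial T\subseteq U$, and the move to $U'$ is monotone if and only if $\partial T\subseteq U'$. In that case $\Reach_{G-(U\cap U')}(R)=T$, and the next territory is contained in $T\setminus U'$.
\end{lemma}

\begin{proof}
The inclusion $\partial T\subseteq U$ is immediate. A vertex of $\partial T\setminus U'$ therefore lies in $U\setminus U'$, and it is reachable from $R$ in $G-(U\cap U')$, so it violates monotonicity. Conversely, if $\partial T\subseteq U'$, then no path in $G-(U\cap U')$ leaves~$T$. As $T\cap U=\emptyset$, the remaining claims follow.
\end{proof}

The following theorem is needed only for Corollary~\ref{cor:parity}.

\begin{theorem}[\cite{BDHKO}]\label{thm:bdhko}
For every fixed $k$, parity games with perfect information on graphs of DAG-width at most $k$ can be solved in polynomial time.
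\end{theorem}

Dead ends cause no difficulty here: they can be given a loop and a suitable colour, and loops do not affect DAG-width.

\section{Multiple robbers and the powerset game}\label{sec:powerset}

Before proving Theorem~\ref{thm:main}, we show how it is applied. The next lemma is essentially from~\cite{PR17}. The bound there has no term $+1$, because it concerns the graph on knowledge sets alone, with edges $S\to S'$ in place of the paths $S\to(S,\alpha)\to S'$. The proof below gives that bound too, since the spare cop is used only on pairs.

\begin{lemma}\label{lem:powerset}
If the imperfect information is at most $r$, then $\dw(H)\le 2^{r-1}\dw_r(G)+1$.
\end{lemma}

\begin{proof}
For $X\subseteq V$ let $\ol X$ be the set of knowledge sets that meet~$X$, so $|\ol X|\le 2^{r-1}|X|$. If $S\to(S,\alpha)\to S'$, then every vertex of $S'$ has an in-neighbour in~$S$. Following such in-neighbours backwards, we see that for knowledge sets $S$ and $S'$,
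\begin{equation}\label{eq:lift}
S'\in\Reach_{H-\ol X}(S)\quad\Longrightarrow\quad S'\subseteq\Reach_{G-X}(S).
\end{equation}
The cops on $H$ simulate a winning strategy for $\dw_r(G)$ cops against $r$ robbers on~$G$. They keep the simulated position in the form $(U,S)$, where $S$ is a knowledge set, they occupy $\ol U$, and the robber on $H$ is in $\Reach_{H-\ol U}(S)$. Initially $U=\emptyset$, and $S$ is the robber's vertex or, if that is a pair, its first entry.

When the strategy announces $U'$, the cops on $H$ announce $\ol{U'}$. Since $\ol{U\cap U'}\subseteq\ol U\cap\ol{U'}$, the robber is confined during this move to
\[
Z=\Reach_{H-\ol{U\cap U'}}(S).
\]
By \eqref{eq:lift} and Lemma~\ref{lem:territory}, every knowledge set in $Z$ is contained in the territory of $(U,S)$. Hence $Z\cap\ol U=\emptyset$, so the move is monotone, and every knowledge set $S'\in Z\setminus\ol{U'}$ is a legal reply on~$G$. We choose such an $S'$ according to the robber's new vertex~$z$.

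If $z$ is a knowledge set, let $S'=z$. Otherwise $z$ has a unique in-neighbour $S_1$, which lies in~$Z$. If $S_1\notin\ol{U'}$, let $S'=S_1$. If $S_1\in\ol{U'}$, put the spare cop on~$z$. Unless he is captured, the robber leaves through an out-neighbour $S'\in Z\setminus\ol{U'}$ of $z$ and ends in $\Reach_{H-\ol{U'}}(S')$. This set does not contain $z$, as $S_1$ is occupied. Removing the spare cop is therefore monotone, and the robber stays in this set.

In each case the simulation continues from $(U',S')$. The play on $G$ cannot go on forever, so the robber on $H$ is captured.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parity}]
The graph $H$ has at most $2^{r-1}|V|(1+|\Sigma|)$ vertices and can be built in polynomial time. By Theorem~\ref{thm:main} and Lemma~\ref{lem:powerset}, its DAG-width is at most $kr2^{r-1}+1$. Now apply Theorem~\ref{thm:bdhko}.
\end{proof}

\section{Capturing $r$ robbers with $kr$ cops}\label{sec:main}

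Throughout this section, $f$ is a winning strategy for $k$ cops against one robber on $G=(V,E)$.

\subsection{Informal description}

We use $r$ teams of $k$ cops, each stationed at some stage of a play consistent with~$f$. A team cannot simply occupy all the vertices that $f$ prescribes. Some of them may be reachable by a robber outside the territory that $f$ is dealing with, and a cop placed there could not be removed when $f$ needs him elsewhere.

So a team occupies a prescribed vertex $u$ only if every vertex from which the robbers could run to $u$ lies in the team's own one-robber territory. Once this condition holds, it holds for the rest of the play, because the robbers' territory only shrinks. It remains to show that the teams can be stationed so that they hold the boundary of the robbers' territory and also a vertex inside it.

\subsection{Formal description}

A \emph{node} is a sequence $d=(v_1,\dots,v_t)$, with $t\ge0$, that lists the first $t$ vertices chosen by the robber in a play consistent with~$f$. Its \emph{depth} is $|d|=t$. Under the prefix order $\sqsubseteq$ the nodes form a tree. This tree is finite by K\"onig's lemma, since $f$ is winning. For $t\ge1$, let $A_d$ be the territory after the robber has chosen $v_t$, and let $W_d$ be the set that $f$ then announces. For the root put $A_d=V$ and $W_d=\emptyset$. By Lemma~\ref{lem:territory}, every node $d$ has the following properties.
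\begin{itemize}
\item[(F1)] $|W_d|\le k$ and $\partial A_d\subseteq W_d$.
\item[(F2)] The children of $d$ are the nodes $c=dv$ with $v\in A_d\setminus W_d$, and they satisfy $A_c=\Reach_{G-W_d}(v)\subseteq A_d\setminus W_d$.
\end{itemize}

For $T\subseteq V$ and $u\in V$, let
\[
P_T(u)=\{y\in T \mid u \text{ is reachable from } y \text{ in } G[T\cup\{u\}]\}.
\]
A node $d$ \emph{covers} $u$ with respect to $T$ if
\[
u\in W_d\quad\text{and}\quad P_T(u)\subseteq A_d .
\]
A \emph{chain} is a sequence $D=(d_1,\dots,d_r)$ of nodes with $d_1\sqsubseteq\dots\sqsubseteq d_r$; repetitions are allowed. Let $U_T(D)$ be the set of vertices covered, with respect to $T$, by at least one node of~$D$. By (F1), and because $T'\subseteq T$ implies $P_{T'}(u)\subseteq P_T(u)$, we have
\begin{equation}\label{eq:persist}
|U_T(D)|\le kr\qquad\text{and}\qquad U_T(D)\subseteq U_{T'}(D)\ \text{ for all } T'\subseteq T.
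\end{equation}

\begin{lemma}\label{lem:progress}
Let $T\subseteq V$ be nonempty, and suppose that $G[T]$ has at most $r$ source components. If there is a chain $D$ with $\partial T\subseteq U_T(D)$, then there is one that also satisfies $U_T(D)\cap T\ne\emptyset$.
\end{lemma}

\begin{proof}
The set $T$ is fixed, so we write $P$ for $P_T$, and source components are those of $G[T]$. If $y\in P(u)$, then $P(y)\subseteq P(u)$. Consequently every vertex of $P(u)$ is reachable, inside $P(u)$, from a source component contained in~$P(u)$.

Let $\calK(d)$ be the set of source components contained in~$A_d$, and call $d$ \emph{live} if $\calK(d)\neq\emptyset$. By (F2), $d\sqsubseteq e$ implies $\calK(d)\supseteq\calK(e)$. The root is live. So is every node that covers some $u\in\partial T$, because $P(u)$ is then nonempty and contains a source component. Thus, if we delete from the given chain the nodes that are not live and pad it at the front with copies of the root, it still covers~$\partial T$.

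Among all chains of live nodes that cover $\partial T$, choose $D=(d_1,\dots,d_r)$ with $|d_1|+\dots+|d_r|$ maximal. Suppose that $D$ covers no vertex of $T$, that is,
\begin{equation}\label{eq:stuck}
y\in T \text{ and } P(y)\subseteq A_{d_i}\quad\Longrightarrow\quad y\notin W_{d_i}\qquad(1\le i\le r).
\end{equation}

Take $K\in\calK(d_r)$. Every $y\in K$ has $P(y)=K$, so $K$ avoids $W_{d_r}$ by~\eqref{eq:stuck}. As $K$ is strongly connected, (F2) gives a child $d_{r+1}$ of $d_r$ with $K\subseteq A_{d_{r+1}}$. Now
\[
\calK(d_1)\supseteq\calK(d_2)\supseteq\dots\supseteq\calK(d_{r+1})
\]
are $r+1$ nonempty sets with at most $r$ elements each. Hence $\calK(d_i)=\calK(d_{i+1})$ for some $i\le r$.

\smallskip
\emph{Case 1: $d_i=d_{i+1}$.} Delete the $i$th entry of $(d_1,\dots,d_{r+1})$. The result is a chain of live nodes that contains every node of $D$ and has greater total depth. This contradicts the choice of~$D$.

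\smallskip
\emph{Case 2: $d_i\ne d_{i+1}$.} Let $c$ be the child of $d_i$ with $c\sqsubseteq d_{i+1}$. Then $\calK(c)=\calK(d_i)$. We claim that $c$ covers every $u\in\partial T$ that $d_i$ covers.

For such a $u$, each $y\in P(u)$ has $P(y)\subseteq P(u)\subseteq A_{d_i}$, so $P(u)$ avoids $W_{d_i}$ by~\eqref{eq:stuck}. Every vertex of $P(u)$ is therefore reachable in $G-W_{d_i}$ from a member of $\calK(d_i)=\calK(c)$. By (F2), $A_c$ is closed under reachability in $G-W_{d_i}$, and so $P(u)\subseteq A_c$. Furthermore, $u$ has an in-neighbour in $P(u)$ because $u\in\partial T$, and $u\notin A_c$ because $u\in W_{d_i}$. Thus $u\in\partial A_c\subseteq W_c$ by (F1), which proves the claim.

Replacing the $i$th entry of $D$ by $c$ now gives a chain of live nodes that covers $\partial T$ and has greater total depth. This again contradicts the choice of~$D$.
\end{proof}

\subsection{The winning strategy}

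\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cops maintain the following invariant for the current territory~$T$.
\begin{itemize}
\item[] \textbf{(Cover)} There is a chain $D$ with $\partial T\subseteq U_T(D)$.
\end{itemize}
It holds in the first position, where $\partial T=\emptyset$.

Let $(U,R)$ be a position with $R\ne\emptyset$ whose territory $T$ satisfies (Cover). Every vertex of $T$ is reachable from $R$ in $G[T]$, so every source component of $G[T]$ contains a vertex of~$R$, and there are at most $r$ of them. The cops take a chain $D$ as in Lemma~\ref{lem:progress} and announce $U'=U_T(D)$.

By \eqref{eq:persist}, this needs at most $kr$ cops. By Lemma~\ref{lem:territory}, the move is monotone, and the next territory $T'$ satisfies $T'\subseteq T\setminus U'$ and $\partial T'\subseteq U'$. Using \eqref{eq:persist} once more, we get
\[
\partial T'\subseteq U_T(D)\subseteq U_{T'}(D),
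\]
so (Cover) is preserved. Since $U'$ meets $T$, we have $|T'|<|T|$. After at most $|V|$ rounds the territory is empty, and the cops have won.
\end{proof}

\section{Discussion and future work}

The strategy above needs no memory: the cops' move can be chosen as a function of the current territory alone. The robbers' ability to jump needs no separate treatment either. All that is used about the robbers is that their territory has at most $r$ source components.

Puchala and Rabinovich~\cite{PR17} also show that the number of cops must in general grow linearly with~$r$, so the dependence on $r$ in Theorem~\ref{thm:main} has the right order. Our count ignores any overlap between the sets $W_{d_1},\dots,W_{d_r}$, and it would be interesting to determine the exact maximum of $\dw_r(G)$ over graphs of DAG-width~$k$.

\end{document}
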